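# The exact spectral condition for smooth linearization of $C^{1,\alpha}$ hyperbolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $0<\alpha\le1$ we find the necessary and sufficient condition on a hyperbolic spectrum under which all $C^{1,\alpha}$ systems with that spectrum are $C^1$ linearizable. We also compute the optimal Hölder exponent of the derivative of the conjugacy. The answer is the same in $\mathbb R^d$, in Banach spaces with bump functions, and for nonautonomous systems. In $\mathbb R^d$ it is sharp for every individual matrix. The case $\alpha=1$ extends Belitskii's theorem to infinite dimensions and to dichotomy spectra, and removes the spectral gap condition used there so far.

## 1. Previous results

Let $F$ have a hyperbolic fixed point, and let $\lambda_i$ be the logarithms of the moduli of the eigenvalues at that point. When is $F$ smoothly conjugate to its linear part, and how smooth is the conjugacy?

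**Class $C^{1,1}$ in $\mathbb R^d$.** Hartman [H] linearized contractions and bunched saddles in class $C^1$. He also showed that a relation $\lambda_i=\lambda_j+\lambda_k$ with $\lambda_j<0<\lambda_k$ can be an obstruction. Belitskii [B1] stated that the absence of these relations suffices, and showed in [B2] that the condition is sharp. His proof was criticized in [BK, p. 191]. Zhang, Lu and Zhang [ZLZ] point out that it assumes the spectral subspaces to be invariant under $F$. They prove the theorem for $C^2$ maps, including random ones, and obtain a Hölder derivative for $C^{2,\alpha}$ maps.

**Class $C^{1,\alpha}$.** In the plane, Zhang and Zhang [ZZ] found the sharp threshold for $\alpha$ and the sharp exponent of the conjugacy. Tong and Li [TL] recently extended the planar theory to arbitrary moduli of continuity. In higher dimensions there are sufficient conditions for contractions [LZZ], and Newhouse's theorem [N] for saddles whose stable and unstable spectra each lie in one narrow band.

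**Banach spaces and nonautonomous systems.** Here the spectrum consists of bands, and even a smooth contraction may fail to be $C^1$ linearizable [RS2]. Building on [E, RS1], Zhang, Zhang and Jarczyk [ZZJ] treated $C^{1,1}$ maps under a band condition and a *gap condition*. The gap condition requires every sum of a stable and an unstable exponent to lie in the spectral gap around $0$. Their exponent was shown to be sharp in the plane. The nonautonomous theorem of Dragičević, Zhang and Zhang [DZZ] uses the same gap condition, as does the theorem of Backes, Dragičević and Zhang [BDZ] for $\mu$-dichotomies.

## 2. Results

### Setting

Let $\theta$ be a bijection of a set $\Omega$, and let $X_\omega$, $\omega\in\Omega$, be real Banach spaces. A single map corresponds to a one-point $\Omega$, and a nonautonomous system to $\Omega=\mathbb Z$. **All constants and radii are independent of $\omega$.** We usually omit $\omega$ and write $A^n$ for compositions along orbits of $\theta$.

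A *$C^{1,\alpha}$ system* is a family of maps $F_\omega$ from a ball about $0$ in $X_\omega$ to $X_{\theta\omega}$, such that $F_\omega(0)=0$, $DF_\omega$ is $\alpha$-Hölder, and $A_\omega=DF_\omega(0)$ is invertible.

As in [ZZJ, N], we always assume that the spaces have *bump functions*. These are functions with $\alpha$-Hölder derivative that equal $1$ on a ball about $0$ and vanish outside a larger ball. They exist on $\mathbb R^d$ and on all Hilbert spaces.

Fix
$$\Sigma=\bigcup_{i=1}^m[a_i,b_i],\qquad a_1\le b_1<a_2\le\dots<a_m\le b_m,\qquad 0\notin\Sigma,$$
and let $\nu$ be the number of negative bands. The system has *spectrum in $\Sigma$* if there is an $A$-invariant splitting $X=X^1\oplus\dots\oplus X^m$ with bounded projections such that, for every $\varepsilon>0$,
$$\|A^n|_{X^i}\|\le C_\varepsilon e^{(b_i+\varepsilon)n},\qquad \|A^{-n}|_{X^i}\|\le C_\varepsilon e^{-(a_i-\varepsilon)n}\qquad(n\ge0).$$
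For one operator this means $\log|\sigma(A)|\subset\Sigma$. For a sequence of matrices it means that the dichotomy (Sacker–Sell) spectrum lies in $\Sigma$ and that $A_n^{\pm1}$ are bounded.

A *$C^1$ linearization* is a family of $C^1$ maps $\psi_\omega$ on a ball, with $\psi_\omega(0)=0$, $D\psi_\omega(0)=I$ and $\psi_{\theta\omega}\circ F_\omega=A_\omega\psi_\omega$ on a ball, such that
$$\varpi(t):=\sup_\omega\sup_{|z-z'|\le t}\|D\psi_\omega(z)-D\psi_\omega(z')\|\to0\quad\text{as }t\to0.$$
For a single map of $\mathbb R^d$ this is ordinary local $C^1$ linearization. The linearization is $C^{1,\beta}$ if $\varpi(t)=O(t^\beta)$.

### The condition

Write $t^+=\max(t,0)$ and $t^-=\max(-t,0)$. For $0\le\beta\le\alpha\le1$ and $j\le k$ put
$$U_{jk}(\beta)=(1+\beta)b_k-(\alpha-\beta)b_j^-,\qquad L_{jk}(\beta)=(1+\beta)a_j+(\alpha-\beta)a_k^+ .$$

**Definition.** $\Sigma$ is *$(\alpha,\beta)$-resonant* if there are $i$ and $j\le k$ with
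$$a_i\le U_{jk}(\beta)\quad\text{and}\quad L_{jk}(\beta)\le b_i. \tag{1}$$

**Theorem A.** *Let $0<\beta\le\alpha\le1$. If $\Sigma$ is not $(\alpha,\beta)$-resonant, every $C^{1,\alpha}$ system with spectrum in $\Sigma$ has a $C^{1,\beta}$ linearization.*

**Theorem B.** *Let $0\le\beta<\alpha\le1$. If $\Sigma$ is $(\alpha,\beta)$-resonant, some $C^{1,\alpha}$ system with spectrum in $\Sigma$ has no linearization with $\varpi(t)=o(t^\beta)$. The system can be chosen to be any of the following:*

- *(a) a sequence of maps of $\mathbb R^3$;*
- *(b) a single map of a Hilbert space;*
- *(c) a single map of $\mathbb R^d$ whose linear part is any prescribed matrix $A$ with $\log|\sigma(A)|=\Sigma$.*

*If $(\alpha,\beta)=(1,0)$, the maps in (a) and (b) can be chosen to be quadratic polynomials.*

For $\beta=0$ the condition takes a simple form.

**Corollary 1 (the $C^1$ criterion).** *Every $C^{1,\alpha}$ system with spectrum in $\Sigma$ has a $C^1$ linearization if and only if*
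$$\Sigma\cap[a_j+\alpha a_k,\ \alpha b_j+b_k]=\emptyset\qquad(j\le\nu<k), \tag{N1}$$
$$a_j>b_\nu+\alpha b_j\quad(j\le\nu),\qquad b_k<a_{\nu+1}+\alpha a_k\quad(k>\nu). \tag{N2}$$
*In that case the linearization can be chosen $C^{1,\beta}$ for some $\beta>0$.*

*Proof.* Nonresonance is an open condition in $\beta$. By Theorems A and B, it therefore suffices to identify the $(\alpha,0)$-resonances.

If $j\le\nu<k$, then $L_{jk}(0)\le U_{jk}(0)$, and these are the endpoints of the interval in (N1). If $j\le k\le\nu$, then (1) says that $i\ge j$ and $a_i\le b_k+\alpha b_j$. This holds for some $i,k$ exactly when it holds for $i=j$, $k=\nu$. The case $\nu<j\le k$ is symmetric. ∎

For $\alpha=1$, (N1) says that no sum of a stable and an unstable exponent belongs to $\Sigma$. This is Belitskii's condition, and the sums may lie in any gaps. Condition (N2) is then the strict band condition of [ZZJ]. The quadratic examples show that for nonautonomous systems and in Hilbert space, no additional smoothness allows a weaker condition on $\Sigma$.

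Solving (N1) and (N2) for $\alpha$ and using Theorem B(c) gives the critical regularity of each matrix.

**Corollary 2.** *Let $A\in GL(d,\mathbb R)$ have log-moduli $\lambda_1<\dots<\lambda_\nu<0<\lambda_{\nu+1}<\dots<\lambda_m$. Every $C^{1,\alpha}$ germ with linear part $A$ is $C^1$ linearizable if and only if*
$$\alpha>\alpha_0:=\max\left\{1-\frac{\lambda_\nu}{\lambda_1},\ \ 1-\frac{\lambda_{\nu+1}}{\lambda_m},\ \ \max_{i,\ j\le\nu<k}\ \min\Big(\frac{\lambda_i-\lambda_j}{\lambda_k},\frac{\lambda_k-\lambda_i}{|\lambda_j|}\Big)\right\}.$$
*Terms referring to an absent stable or unstable part are omitted.*

One has $\alpha_0<1$ exactly under Belitskii's condition. So his theorem holds in the class $C^{1,1}$ in which he stated it, and also slightly below that class.

Solving (1) for $\beta$ gives the optimal exponent. Put
$$\beta^*=\min_{i,\ j\le k}\ \max\left\{\frac{a_i-b_k+\alpha b_j^-}{b_k+b_j^-},\ \frac{a_j+\alpha a_k^+-b_i}{a_k^+-a_j}\right\}.$$
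The denominators are nonnegative, and $x/0$ means $+\infty$ if $x>0$ and $-\infty$ otherwise. Nonresonance is equivalent to $\beta<\beta^*$.

**Corollary 3.** *Every $C^{1,\alpha}$ system with spectrum in $\Sigma$ is $C^{1,\beta}$ linearizable for all $\beta\in(0,\alpha]$ with $\beta<\beta^*$. If $0\le\beta^*<\alpha$, there are systems of each type in Theorem B that are not $C^{1,\beta}$ linearizable for any $\beta>\beta^*$.*

For example, $\Sigma=\{-3,-1,1\}$ violates the gap condition. Here $\alpha_0=2/3$, and $\beta^*=1/4$ for $C^{1,1}$ systems.

Section 5 gives the consequences for $\mu$-dichotomies and random systems.

**Scope.** We do not decide when the endpoint $\beta=\beta^*$ is attained, and we do not treat non-Hölder moduli. For a single matrix, necessity holds for each linear part. In the other settings it concerns the class of all linear parts with spectrum in $\Sigma$.

## 3. Proof of Theorem A

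We write the unknown conjugacy as a sum of mixed differences, one for each pair of bands $j\le k$, and assign a gap of $\Sigma$ to each pair. We then choose a norm in which composition with $A$ acts on each piece at rates inside its gap. The linearized equation is then solved by geometric series. The nonlinear term preserves the space because the assigned rates are monotone in $j$ and $k$. No invariant manifolds or foliations are used.

For two bands, a splitting into pure and mixed terms appears in [H, RS1, N]. We also use the classical device of contracting a ball of a strong norm in a weaker norm.

### 3.1 Normalizations

Nonresonance persists when the bands are slightly enlarged. Enlarge them, and for $z\in X^i$ put
$$|z|=\sup_{n\in\mathbb Z}\frac{\|A^nz\|}{\max(e^{a_in},e^{b_in})}.$$
On $X$ use the maximum of the norms of the components. This norm is uniformly equivalent to the original one, and
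$$e^{a_i}|z|\le|Az|\le e^{b_i}|z|\qquad(z\in X^i).$$

Let $B$ be the open unit ball and $\pi_i$ the projection onto $X^i$. Put $\pi_{j,k}=\pi_j+\dots+\pi_k$, with $\pi_{j,k}=0$ if $j>k$.

Write $[\phi]_0=\sup|\phi|$, and for $\gamma>0$ let $[\phi]_\gamma$ be the $\gamma$-Hölder seminorm. These are taken on $B$ unless stated otherwise, and include a supremum over $\omega$.

Write $F=A\circ(I+f)$. Rescale the bump function $\chi$ so that it vanishes for $|z|\ge\frac12$, and put
$$G(z,w)=\chi(z)f(z+w),\qquad |z|<1,\quad |w|<m^2 .$$
Conjugating by a dilation replaces $f(z)$ by $t^{-1}f(tz)$. So we may assume that $G$ is defined on this set and satisfies
$$G(0)=0,\qquad DG(0)=0,\qquad [DG]_0+[DG]_\alpha\le\eta$$
there, with $\eta$ as small as we wish. Constants $C$ do not depend on $\eta$ or $n$.

### 3.2 Weights

Throughout this section $\gamma\in\{0,\beta\}$. The numbers $U_{jk}(\gamma)$ and $L_{jk}(\gamma)$ are nondecreasing in $j$ and in $k$. Also
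$$U_{jk}(0)\le U_{jk}(\beta),\qquad L_{jk}(\beta)\le L_{jk}(0).$$

Put $b_0=-\infty$, $a_{m+1}=+\infty$ and
$$c=c_{jk}=\#\{i:a_i\le U_{jk}(\beta)\}.$$
Then $U_{jk}(\beta)<a_{c+1}$ by definition, and $b_c<L_{jk}(\beta)$ by nonresonance. Choose $\varepsilon>0$ smaller than all gap lengths and such that, for all $j\le k$,
$$b_c+\varepsilon\le L_{jk}(\beta),\qquad U_{jk}(\beta)\le a_{c+1}-\varepsilon.$$
Define
$$\kappa^+_{jk}(\gamma)=\max\{U_{jk}(\gamma),\,b_c+\varepsilon\},\qquad \kappa^-_{jk}(\gamma)=\min\{L_{jk}(\gamma),\,a_{c+1}-\varepsilon\}.$$

**Lemma 1.** *These numbers have the following properties.*

- *(W1) $\kappa^\pm_{jk}(\gamma)\in(b_c,a_{c+1})$.*
- *(W2) $\kappa^+\ge U$ and $\kappa^-\le L$, and $\kappa^\pm_{jk}(\gamma)$ is nondecreasing in $j$ and in $k$.*
- *(W3) If $b_j<0$, then $\kappa^+_{jk}(0)+\beta b_k\le\kappa^+_{jk}(\beta)$. If $a_k>0$, then $\kappa^-_{jk}(0)+\beta a_j\ge\kappa^-_{jk}(\beta)$.*
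- *(W4) If $b_k<0$, then $\kappa^+_{jk}(0)\le b_k$. If $a_j>0$, then $\kappa^-_{jk}(0)\ge a_j$.*

*Proof.* (W1) is immediate. (W2) holds because $c_{jk}$ is nondecreasing in both indices.

For (W3), suppose first that $b_j<0<a_k$. Then $L_{jk}(0)\le U_{jk}(0)$, so $\kappa^+=U$ and $\kappa^-=L$. The claims follow from
$$U_{jk}(\beta)-U_{jk}(0)=\beta(b_k-b_j),\qquad L_{jk}(\beta)-L_{jk}(0)=\beta(a_j-a_k).$$
If $b_k<0$, use $\kappa^+(0)\le\kappa^+(\beta)$. If $a_j>0$, use $\kappa^-(0)\ge\kappa^-(\beta)$.

For (W4), if $b_k<0$ then $U_{jk}(0)<b_k$ and $b_c+\varepsilon\le L_{jk}(0)=a_j\le b_k$. If $a_j>0$ then $L_{jk}(0)>a_j$ and $a_{c+1}-\varepsilon\ge U_{jk}(0)=b_k\ge a_j$. ∎

Put
$$w^\gamma_{jk}(n)=e^{n\kappa^+_{jk}(\gamma)}\quad(n\ge0),\qquad w^\gamma_{jk}(n)=e^{n\kappa^-_{jk}(\gamma)}\quad(n\le0).$$

### 3.3 The function space

The open set $V=\bigcup_{n\in\mathbb Z}A^nB$ is invariant under $A^{\pm1}$ and under all $\pi_{j,k}$. Consider families of $C^1$ maps $u:V_\omega\to X_\omega$ with $u(0)=0$ and $Du(0)=0$. Define
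$$\Delta_{jk}u=u\circ\pi_{j,k}-u\circ\pi_{j+1,k}-u\circ\pi_{j,k-1}+u\circ\pi_{j+1,k-1}.$$

The operators $u\mapsto u\circ\pi_{j,m}-u\circ\pi_{j+1,m}$, $1\le j\le m$, are complementary projections. So are the operators $u\mapsto u\circ\pi_{1,k}-u\circ\pi_{1,k-1}$. The two families commute, and their products are the $\Delta_{jk}$, which vanish for $j>k$. Hence the $\Delta_{jk}$ with $j\le k$ are complementary projections, and
$$u\circ\pi_{j,k}=\sum_{j\le j'\le k'\le k}\Delta_{j'k'}u. \tag{2}$$

Define
$$\|u\|=\max_{j\le k,\ \gamma}\ \sup_{n\in\mathbb Z}\frac{[D(\Delta_{jk}u\circ A^n)]_\gamma}{w^\gamma_{jk}(n)},\qquad \|u\|_*=\max_{j\le k}\ \sup_{n\in\mathbb Z}\frac{[\Delta_{jk}u\circ A^n]_0}{w^0_{jk}(n)}.$$
The mean value theorem gives $\|u\|_*\le\|u\|$. Taking $n=0$ and using (2), we get
$$[u]_0\le m^2\|u\|_*,\qquad [Du]_\gamma\le m^2\|u\|. \tag{3}$$

Let $\mathcal E$ be the Banach space of all $u$ with $\|u\|<\infty$, and let $\mathcal B$ be its closed unit ball.

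The set $\mathcal B$ is complete for $\|\cdot\|_*$. Indeed, a Cauchy sequence converges uniformly on each $A^nB$, and its derivatives are uniformly $\beta$-Hölder there. On a ball of radius $t$ about $z$ one has
$$\|D\phi(z)\|\le 2t^{-1}[\phi]_0+t^\beta[D\phi]_\beta.$$
Hence the derivatives converge locally uniformly, and all the bounds pass to the limit.

**Lemma 2.** *Let $Tu=A^{-1}\circ u\circ A$. Then $T-I$ is invertible on $\mathcal E$, and its inverse $S$ is bounded for both norms.*

*Proof.* The maps $u\mapsto\pi_i\circ\Delta_{jk}u$ are complementary projections. They commute with $T$ and have norm at most $1$ for both norms.

Each ratio $w^\gamma_{jk}(n+1)/w^\gamma_{jk}(n)$ is one of the numbers $e^{\kappa^\pm_{jk}(\gamma)}$. So on the range of such a projection, and for either norm,
$$\|T\|\le \max_{\pm,\gamma}e^{\kappa^\pm_{jk}(\gamma)-a_i},\qquad \|T^{-1}\|\le\max_{\pm,\gamma}e^{b_i-\kappa^\pm_{jk}(\gamma)}.$$
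By (W1), the first bound is less than $1$ if $i>c_{jk}$, and the second is less than $1$ if $i\le c_{jk}$. Take $S=-\sum_{n\ge0}T^n$ in the first case and $S=\sum_{n\ge1}T^{-n}$ in the second. ∎

### 3.4 The nonlinear estimate

For $u\in\mathcal B$, put $\mathcal Nu(z)=G(z,u(z))$ for $z\in B$ and $\mathcal Nu=0$ outside $B$. This is well defined by (3), and it is $C^1$ because it vanishes for $|z|\ge\frac12$.

**Lemma 3.** *For $u,\tilde u\in\mathcal B$,*
$$\|\mathcal Nu\|\le C\eta,\qquad \|\mathcal Nu-\mathcal N\tilde u\|_*\le C\eta\|u-\tilde u\|_*.$$

*Proof.* Put $g=\mathcal Nu$, $\tilde g=\mathcal N\tilde u$ and $v=u-\tilde u$.

**Reductions.** Replacing $A$ by $A^{-1}$ and reversing the order of the bands interchanges $U$ with $-L$, and $\kappa^+$ with $-\kappa^-$. It leaves $\mathcal N$ and both norms unchanged. It also preserves (W2)–(W4), which are the only properties of the weights used below. So it suffices to bound the terms with $n\ge0$.

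Put $\delta_{jk}\phi=\phi\circ\pi_{j,k}-\phi\circ\pi_{j+1,k}$, so that $\delta_{j,j-1}=0$. Then
$$\delta_{jk}=\sum_{l=j}^k\Delta_{jl},\qquad \Delta_{jk}=\delta_{jk}-\delta_{j,k-1}.$$
For $n\ge0$ and $l\le k$, (W2) gives $w^\gamma_{jl}(n)\le w^\gamma_{jk}(n)$. Hence, for $n\ge0$, we may replace $\Delta$ by $\delta$ in both norms at the cost of a constant.

Fix $j\le k$ and $n\ge0$, and write
$$E=A^n\pi_{j,k},\quad E'=A^n\pi_{j+1,k},\quad p=e^{b_jn},\quad q=e^{b_kn},\quad w^\gamma=w^\gamma_{jk}(n).$$
Then $\|E\|,\|E'\|\le q$ and $\|E-E'\|\le p\le q$. We know that
$$[D(u\circ E-u\circ E')]_\gamma\le Cw^\gamma,\qquad [v\circ E-v\circ E']_0\le Cw^0\|v\|_*. \tag{4}$$
We must prove the same bounds for $g$ and for $g-\tilde g$, with an extra factor $\eta$.

We use the following observation twice. Suppose that a function on a convex set vanishes outside a relatively closed set $K_0$, and that $K\supset K_0$ is relatively open. Then its seminorms may be computed on $K$, because a segment from $K_0$ to the complement of $K$ meets $K\setminus K_0$.

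**Case 1: $b_j>0$.** By (3) and the observation, $[Dg]_\gamma\le C\eta$ and $|g-\tilde g|\le C\eta\|v\|_*$ on the whole space. Hence
$$[D(g\circ E-g\circ E')]_\gamma\le C\eta q^{1+\gamma}=C\eta e^{nU_{jk}(\gamma)}\le C\eta w^\gamma.$$
The bound for $g-\tilde g$ follows from $w^0\ge1$.

**Case 2: $b_j<0$.** Now $p\le1$ and
$$p^{\alpha-\gamma}q^{1+\gamma}=e^{nU_{jk}(\gamma)}\le w^\gamma. \tag{5}$$
Put $K=\{z\in B:|Ez|<1\}$ and $K_0=\{z\in B:|E'z|\le\frac12\}$. Since $|Ez|=\max(|A^n\pi_jz|,|E'z|)$, we have $K_0\subset K$. For the same reason, the compositions of $g$ and $\tilde g$ with $E$ and $E'$ vanish outside $K_0$. So we may work on the convex set $K$, where $Ez,E'z\in B$.

Put $P(z)=(Ez,u(Ez))$ and $Q(z)=(E'z,u(E'z))$. By (3), both maps are $Cq$-Lipschitz on $K$, and
$$|P-Q|\le Cp,\qquad |P|\le C\min(1,q),\qquad [DQ]_\gamma\le Cq^{1+\gamma}.$$
The values of $DG(P)-DG(Q)$ at two points $z,z'$ therefore differ by at most $C\eta\min(p,q|z-z'|)^\alpha$. Since $DG(0)=0$, the same holds for $DG(P)$ with $\min(1,q)$ in place of $p$. Together with the corresponding supremum bounds and the inequality $\min(x,y)^\alpha\le x^{\alpha-\gamma}y^\gamma$, this gives
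$$[DG(P)-DG(Q)]_\gamma\le C\eta\,p^{\alpha-\gamma}q^\gamma,\qquad [DG(P)]_\gamma\le C\eta\min(q^\alpha,q^\gamma).$$

By the chain rule,
$$D(g\circ E-g\circ E')=\big(DG(P)-DG(Q)\big)DQ+D_zG(P)(E-E')+D_wG(P)\,D(u\circ E-u\circ E').$$
We bound $[\,\cdot\,]_\gamma$ of each term, using $[\phi\phi']_\beta\le[\phi]_\beta[\phi']_0+[\phi]_0[\phi']_\beta$.

- The first term contributes at most $C\eta\,p^{\alpha-\gamma}q^{1+\gamma}$, because $p\le1$.
- The second contributes at most $C\eta\,q^\alpha p\le C\eta\,p^{\alpha-\gamma}q^{1+\gamma}$, because $p\le q$.
- By (4), the third contributes at most $C\eta w^0$ if $\gamma=0$. If $\gamma=\beta$, it contributes at most $C\eta(q^\beta w^0+w^\beta)$, and $q^\beta w^0\le w^\beta$ by (W3).

With (5), this proves the bound for $g$.

Finally, $g-\tilde g=Mv$ on $B$, where
$$M(z)=\int_0^1D_wG(z,\tilde u(z)+tv(z))\,dt,\qquad [M]_0+[M]_\alpha\le C\eta.$$
For $z\in K$ we get
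$$|(Mv)(Ez)-(Mv)(E'z)|\le C\eta\,|v(Ez)-v(E'z)|+C\eta\,p^\alpha|v(E'z)|.$$
By (4) and (5), it remains to show that $|v(E'z)|\le Cq\|v\|_*$.

If $b_k>0$, this follows from (3), since $q\ge1$. If $b_k<0$, then (2) and (W4) give
$$|v(E'z)|\le\sum_{j<j'\le k'\le k}w^0_{j'k'}(n)\|v\|_*\le Cq\|v\|_*.\qquad∎$$

### 3.5 Conclusion

For small $\eta$, Lemmas 2 and 3 show that $S\mathcal N$ maps $\mathcal B$ into itself and contracts $\|\cdot\|_*$. Its fixed point $u$ satisfies $Tu-u=\mathcal Nu$. On the ball where $\chi=1$ this reads
$$A^{-1}u(Az)=u(z)+f(z+u(z)).$$
Equivalently, $H\circ A=F\circ H$ for $H=I+u$.

We have $DH(0)=I$ and $[DH]_\beta\le m^2$. By the inverse function theorem, $\psi=H^{-1}$ is a $C^{1,\beta}$ linearization, with constants independent of $\omega$. ∎

## 4. Proof of Theorem B

Put $r=1+\beta$ and $s=1+\alpha$. Fix a resonant triple, so that $j\le k$ and
$$a_i\le rb_k-(s-r)b_j^-,\qquad b_i\ge ra_j+(s-r)a_k^+. \tag{6}$$
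We evaluate a finite difference of a supposed linearization along linear orbits passing near $0$. Its regularity makes this difference small at both ends of the passage. The nonlinearity forces a larger change in between.

### 4.1 The linear part

Define
$$(P_n,Q_n,R_n)=\begin{cases}(e^{b_jn},\,e^{b_kn},\,e^{a_in}),&n\le0,\\ (e^{a_jn},\,e^{a_kn},\,e^{b_in}),&n\ge0.\end{cases}$$

In case (a), take
$$A_n=\operatorname{diag}(P_{n+1}/P_n,\ Q_{n+1}/Q_n,\ R_{n+1}/R_n).$$
This has spectrum in $\Sigma$. Put $x_n=P_ne_1$, $y_n=Q_ne_2$, $v=e_3$ and $\ell_n(z)=z_3/R_n$. Let $\xi,\zeta$ be the projections onto the first two axes.

In case (c), the bands are points $\lambda_l$ and $A_n=A$. Here $j<k$, since $U_{jj}(\beta)-L_{jj}(\beta)=-(s-r)|\lambda_j|<0$. Choose invariant lines or planes on which $A$ is $e^{\lambda_j}$, respectively $e^{\lambda_k}$, times an isometry for suitable inner products. Extend these inner products to $\mathbb R^d$ so that the two subspaces are orthogonal.

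Let $\xi,\zeta$ be the orthogonal projections onto these subspaces, and let $x_n,y_n$ be the orbits of unit vectors in them. Let $\ell_0\ne0$ be the real part of a left eigenvector whose eigenvalue has modulus $e^{\lambda_i}$. Put $\ell_n=\ell_0A^{-n}$, and choose $v$ with $\ell_0v=1$.

In both cases $x_n,y_n$ are linear orbits, and
$$|x_n|=P_n,\qquad |y_n|=Q_n,\qquad \ell_{n+1}A_n=\ell_n,\qquad \|\ell_n\|\le C/R_n.$$

### 4.2 The nonlinearity

Choose $h\in(0,\frac14]$. If $j<k$, take it so small that $\frac{1-2h}{1+2h}e^{a_k-a_j}>1$. For $\delta>0$ consider the nine linear orbits
$$z_n^{pq}=\delta\big((1+ph)x_n+(1-qh)y_n\big),\qquad p,q\in\{0,1,2\}.$$

The ratios $|\zeta z_n^{pq}|/|\xi z_n^{pq}|$ do not depend on $\delta$. If $j<k$, the ratio equals $1$ only for $p=q=n=0$. If $j=k$, it equals $1$ exactly when $p=q=0$. All other ratios stay a positive distance from $1$.

Choose a smooth $\tau\ge0$ with compact support in $(0,\infty)$, with $\tau(1)=1$, and vanishing at all the other ratios. Put
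$$\phi(z)=|\xi z|^s\,\tau\big(|\zeta z|/|\xi z|\big),\qquad F_n(z)=A_n\big(z+\phi(z)v\big),$$
where $\phi=0$ if $\xi z=0$. As a function of $(\xi z,\zeta z)$, $\phi$ is homogeneous of degree $s$ and smooth away from the origin. So $D\phi$ is $\alpha$-Hölder and $D\phi(0)=0$.

### 4.3 The contradiction

Suppose that $(\psi_n)$ is a linearization with $\varpi(t)=t^\beta\epsilon(t)$, where $\epsilon(t)\to0$ as $t\to0$. Fix a small $\rho>0$. We consider only time intervals $[-N,N']$, with $N,N'\ge1$, on which $\delta P_n,\delta Q_n\le\rho$.

With $(c_0,c_1,c_2)=(1,-2,1)$, put
$$D_n=\ell_n\sum_{p,q}c_pc_q\,\psi_n(z_n^{pq}).$$
A second difference of $\psi_n$ with step $e$ is at most $|e|\varpi(|e|)$. Summing first over $p$, or first over $q$, gives
$$|D_n|\le CR_n^{-1}\,t\,\varpi(t)\qquad\text{for both }t=\delta P_n\text{ and }t=\delta Q_n. \tag{7}$$

For each of the nine orbits $z_n$, the conjugacy equation gives
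$$\ell_n\psi_n(z_n)-\ell_{n+1}\psi_{n+1}(z_{n+1})=\ell_{n+1}\big[\psi_{n+1}(z_{n+1}+\phi(z_n)A_nv)-\psi_{n+1}(z_{n+1})\big].$$
The right side vanishes if $\phi(z_n)=0$. Otherwise $z_n=z_n^{00}$ and $\ell_nv=1/R_n$; in case (c) this occurs only at $n=0$. Since $D\psi$ is close to $I$ when $\rho$ is small, the right side is then at least $\phi(z_n)/(2R_n)$. Therefore
$$D_{-N}-D_{N'}\ge\tfrac12\Theta,\qquad \Theta:=\sum_{n=-N}^{N'-1}\frac{\phi(z_n^{00})}{R_n}\ge\delta^s. \tag{8}$$

We now choose $N$ so that $D_{-N}=o(\Theta)$ as $\delta\to0$. Note that $P_n\ge Q_n$ for $n\le0$. By (7),
$$|D_{-N}|\le C\delta^re^{(a_i-rb_k)N}\epsilon(\delta e^{-b_kN}). \tag{9}$$

- **If $b_j>0$,** every $N$ is allowed. By (6), the right side of (9) tends to $0$ as $N\to\infty$. Choose $N$ with $|D_{-N}|\le\delta^{s+1}$.
- **If $b_j<0$ and $j<k$,** take the largest allowed $N$, so that $e^{b_jN}\asymp\delta$. Then $\delta e^{-b_kN}\to0$, and (6) and (9) give $D_{-N}=o(\delta^s)$.
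- **If $b_j<0$ and $j=k$,** take the same $N$. By (7), $|D_{-N}|\le Ce^{a_iN}$. The terms of $\Theta$ with $-N\le n\le0$ are $\delta^se^{(sb_j-a_i)n}$. They are nondecreasing by (6), and the first is comparable to $e^{a_iN}$. Hence $|D_{-N}|\le C\Theta/N=o(\Theta)$.

At the other end, $Q_n\ge P_n$ for $n\ge0$, and (7) gives
$$|D_{N'}|\le C\delta^re^{(ra_j-b_i)N'}\epsilon(\delta e^{a_jN'}).$$
We use the second inequality in (6) in the same way. If $a_k<0$, the right side tends to $0$ as $N'\to\infty$. If $a_k>0$, take the largest allowed $N'$, so that $e^{-a_kN'}\asymp\delta$. Then $D_{N'}=o(\delta^s)$ if $j<k$, and $|D_{N'}|\le C\Theta/N'$ if $j=k$.

Thus $D_{-N}-D_{N'}=o(\Theta)$, contradicting (8). This proves (a) and (c).

### 4.4 Quadratic examples

Let $(\alpha,\beta)=(1,0)$. In case (a), take instead $\phi(z)=z_1z_2$ and
$$D_n=\ell_n\big[\psi_n(\delta x_n+\delta y_n)-\psi_n(\delta x_n)-\psi_n(\delta y_n)\big].$$
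Then (8) holds with $\Theta=\delta^2\sum_{n=-N}^{N'-1}P_nQ_n/R_n$, and (7) is replaced by
$$|D_n|\le C\delta R_n^{-1}\min\{Q_n\varpi(\delta P_n),\ P_n\varpi(\delta Q_n)\}.$$

If $b_j>0$, then $a_i\le b_k$, so $D_{-N}\to0$ as $N\to\infty$. If $b_j<0$, then $a_i\le b_j+b_k$, so the terms of $\Theta$ are nondecreasing for $n\le0$. For the largest allowed $N$, $|D_{-N}|$ is at most a constant times the first term, and hence at most $C\Theta/N$. The other end is symmetric, and we reach the same contradiction.

### 4.5 Hilbert space

Given a system from (a), define $\mathbf F$ on $\ell^2(\mathbb Z,\mathbb R^3)$ by $(\mathbf F\mathbf z)_{n+1}=F_n(z_n)$. This map is $C^{1,\alpha}$ and has spectrum in $\Sigma$. It is quadratic if the $F_n$ are.

Let $\iota_n$ be the inclusion of the $n$-th coordinate. A linearization $\Psi$ of $\mathbf F$ would give the linearization $\psi_n=\iota_n^*\circ\Psi\circ\iota_n$ of $(F_n)$, with no larger modulus $\varpi$. This proves (b). ∎

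## 5. General dichotomies and random systems

### 5.1 $\mu$-dichotomies

We use the notions of strong $\mu$-dichotomy and its spectrum from [BDZ]. They replace the rates $e^{\lambda(m-n)}$ by $(\mu_m/\mu_n)^\lambda$.

**Corollary 4.** *Let $\mu_n$ increase strictly from $\mu_0=1$ to $\infty$, with $\mu_{n+1}/\mu_n$ bounded, and put $d_n=\mu_{n+1}/\mu_n-1$. Let $(A_n)_{n\ge1}$ in $GL(d,\mathbb R)$ have a strong $\mu$-dichotomy whose spectrum $\Sigma$ is not $(1,\beta)$-resonant, where $0<\beta\le1$. Let $g_n:\mathbb R^d\to\mathbb R^d$ satisfy*
$$g_n(0)=0,\qquad Dg_n(0)=0,\qquad \|Dg_n\|\le c\,d_n,\qquad \operatorname{Lip}(Dg_n)\le Md_n.$$
*If $c$ is small, there are $C^1$ diffeomorphisms $\psi_n$ of $\mathbb R^d$ with $\psi_{n+1}\circ(A_n+g_n)=A_n\psi_n$, such that $\psi_n^{\pm1}$ are uniformly $C^{1,\beta}$ on a fixed ball.*

So the gap condition in [BDZ, Theorem 5] can be replaced by Belitskii's condition, provided the band inequalities are strict as in (N2).

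*Proof.* We use the time rescaling and two-sided extension from the proofs of [BDZ, Theorems 3 and 5]. These steps use neither the gap condition nor the band condition. They produce times $1=k_1\le k_2\le\dots\to\infty$ and a $C^{1,1}$ system $F_n=B_n+f_n$, $n\in\mathbb Z$, with the following properties.

- The spectrum of $(B_n)$ is $\Sigma$, and $\|Df_n\|\le Cc$ on $\mathbb R^d$.
- For $n\ge1$, $F_n$ and $B_n$ are the nonlinear and linear transition maps from time $k_n$ to time $k_{n+1}$.
- The transition maps within each $[k_n,k_{n+1}]$, and their inverses, have uniformly bounded and uniformly Lipschitz derivatives.

It therefore suffices to find a global conjugacy between $F$ and $B$ that is uniformly $C^{1,\beta}$ near $0$, and to transport it by the transition maps.

Theorem A gives a local conjugacy. Cut off its nonlinear part on a small ball to obtain global diffeomorphisms that are $C^1$ close to $I$. After conjugating by them, we may assume that $f=0$ on a ball of radius $\rho$ and that still $\|Df\|\le Cc$. We need a global $C^1$ conjugacy equal to $I$ near $0$.

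Write $z=(x,y)$ in stable and unstable components, with adapted Euclidean norms and $|z|=\max(|x|,|y|)$. Let $\tau$ be smooth, equal to $0$ on $[0,\frac12]$ and to $1$ on $[2,\infty]$. The maps $G=B+\tau(|y|/|x|)f$ are $C^1$ and satisfy $\|DG-B\|\le Cc$, so they are diffeomorphisms.

On the open set
$$W=\{|x|<\tfrac12\max(\rho,|y|)\}$$
we have $G=F$. This set is forward invariant, because the maps are linear on the ball and preserve the cone $|y|>2|x|$. Every forward orbit of $F$ or $G$ enters $W$, since $|x|$ decreases geometrically outside that cone.

Hence $G^{-n}F^n$ and $F^{-n}G^n$ are locally independent of $n$ for large $n$. Their limits are mutually inverse $C^1$ conjugacies between $F$ and $G$, equal to $I$ on $W$. The same argument in backward time, on $\{|y|<\frac12\max(\rho,|x|)\}$, conjugates $G$ to $B$. ∎

### 5.2 Random systems

**Corollary 5.** *Let $\theta$ be an ergodic automorphism of a probability space. Let $F_\omega$ be a measurable family of $C^{1,\alpha}$ maps fixing $0\in\mathbb R^d$, with $\log^+\|DF_\omega(0)^{\pm1}\|$ integrable. Suppose that the radii $\rho(\omega)$ of their domains and the Hölder constants $M(\omega)$ are tempered. If the Lyapunov exponents are nonzero and their set is not $(\alpha,\beta)$-resonant, where $0<\beta\le\alpha$, then there is almost surely a measurable $C^{1,\beta}$ linearizing conjugacy on a tempered ball.*

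*Proof.* Take Lyapunov inner products [A, §4.3]. In these, the Oseledets spaces are orthogonal and the one-step rates are within $\varepsilon$ of the exponents. The norms differ from the Euclidean norm by a tempered factor $K(\omega)$.

Multiply these norms by a tempered function $R$ satisfying
$$e^{-\varepsilon}\le \frac{R\circ\theta}{R}\le e^\varepsilon,\qquad R\ge \frac K\rho,\qquad R^\alpha\ge MK^{1+\alpha}(K\circ\theta).$$
In the new Hilbert norms, $F$ is a $C^{1,\alpha}$ system with uniform constants. Its spectrum lies in the closed $2\varepsilon$-neighbourhood of the exponents, which is nonresonant for small $\varepsilon$. So Theorem A applies.

The fixed point in §3.5 is obtained from $u=0$ by compositions, sums and pointwise limits of measurable maps. Hence it is measurable, and so is $H^{-1}$. ∎

This lowers the regularity in the random Belitskii linearization theorem of [ZLZ] from $C^2$ to $C^{1,\alpha}$ for every $\alpha>\alpha_0$. By Corollary 2, this threshold cannot be improved.
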